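\documentclass[10pt,reqno]{amsart}
\usepackage{amssymb,enumerate}

\newcommand{\Q}{\mathbb Q}
\newcommand{\cO}{\mathcal O}
\newcommand{\Vect}{\mathrm{Vect}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Tann}{\underline{\mathrm{Aut}}^{\otimes}(\omega)}

\newtheorem{thm}[subsubsection]{Theorem}
\newtheorem{prop}[subsubsection]{Proposition}
\newtheorem{lem}[subsubsection]{Lemma}
\newtheorem{cor}[subsubsection]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[subsubsection]{Remark}
\newtheorem{void}[subsubsection]{}
\numberwithin{equation}{section}

\title{Tannakian reconstruction of smooth group schemes is undecidable}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that no algorithm decides whether a smooth affine group scheme over a normal affine $\Q$-variety satisfies Tannakian reconstruction, is linear, or has the resolution property. We also determine the valuation rings over which every flat affine group scheme satisfies Tannakian reconstruction.
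\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the problem of recovering a group scheme from its representations of finite rank.

Fix a flat affine group scheme $G$ over an affine scheme $S$. Let $\Vect(S)^G$ be its category of representations on vector bundles, and $\omega$ the fiber functor on this category. We consider four conditions:
\begin{enumerate}
\item $G$ has the \emph{strong resolution property}: every quasi-coherent $G$-module is a quotient of a direct sum of objects of $\Vect(S)^G$;
\item $G$ satisfies \emph{Tannakian reconstruction}: the map $G\to\Tann$ is an isomorphism;
\item $G$ is \emph{linear}: it is a closed subgroup scheme of some $\GL_{r,S}$;
\item $G$ admits a monomorphism of group schemes to some $\GL_{r,S}$.
\end{enumerate}
One always has (1) $\Rightarrow$ (2) and (3) $\Rightarrow$ (4), and (2) $\Rightarrow$ (3) holds if $G$ is of finite type \cite[Proposition 2.1.2]{Zh}. For $G$ of finite type over a Noetherian base, (1) is the resolution property of the classifying stack \cite{To}, and (4) says that this stack is a global quotient \cite[Lemma 2.12]{EHKV}.

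Suppose that $G$ is reductive, so in particular its fibers are connected. Gille \cite{Gi} and Zhao \cite{Zh}, building on Thomason \cite{Th}, showed that each of the four conditions amounts to the isotriviality of the radical torus. They all hold over a normal domain \cite[Corollary 2.3.2]{Zh}. One would like a comparable criterion for every smooth affine group scheme. We show that no effective criterion exists.

\subsection{Summary of results}

\begin{void}
Let $\Sigma\subset\mathbb N$ be any recursively enumerable set. Theorem \ref{thm-main} constructs a normal domain $R$ of finite type over $\Q$ and a computable sequence of smooth affine $R$-group schemes $G_n$ such that:
\begin{itemize}
\item if $n\in\Sigma$, then $G_n$ satisfies all of (1)--(4);
\item if $n\notin\Sigma$, then $G_n$ satisfies none of them.
\end{itemize}
Taking $\Sigma$ to be the halting set, we see that each condition is undecidable over one fixed normal domain. In particular, for normal algebraic stacks of finite type over $\Q$ with affine diagonal, the resolution property and the property of being a global quotient are undecidable.
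\end{void}

\begin{void}
If the base is allowed to be the ring of dual numbers over a normal domain, the same holds for group schemes whose identity component is $\mathbb G_m$ and whose fibers have at most four components. Thus undecidability appears as soon as connectedness is removed from the definition of a reductive group scheme. For these examples we also identify the Tannaka group scheme (Corollary \ref{cor-tannaka}).
\end{void}

\begin{void}
The main step is to attach a group scheme to a local cohomology class, in such a way that each of (1)--(4) is equivalent to the vanishing of the class. To detect the class from an arbitrary representation, we use a trace with values in K\"ahler differentials. Over a normal base, the differential that arises is a torsion element, which we produce from the Hilbert scheme of five points in the plane.

The closest earlier obstructions known to me are Grothendieck's non-isotrivial tori \cite[X, 1.6 and XI, 4.6]{SGA3} and the non-torsion $\mathbb G_m$-gerbes of \cite[Example 3.12]{EHKV}. Our one-dimensional examples adapt the idea of the latter. The trace is an infinitesimal form of the $K_2$-extension attached to a representation, cf.~\cite{BD}. Encoding counter machines in modules over polynomial rings is a standard device, see \cite{KS}.

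Our method needs characteristic zero, a singular base, and disconnected fibers. We make no claim about decidability when any of these is excluded.
\end{void}

\begin{void}
Finally, we settle a point left open in \cite[Remark 2.3.3]{Zh}. Tannakian reconstruction for all flat affine group schemes over valuation rings is claimed in \cite[\S5.17]{We}, and Zhao notes a gap in the proof. Theorem \ref{thm-valuation} shows that the claim holds over a valuation ring if and only if that ring has no nonzero proper idempotent ideal. For example, it is false over $\cO_{\mathbb C_p}$.
\end{void}

\begin{void}
Section \ref{sect-criterion} defines the group schemes and proves the criterion for their reconstruction. Section \ref{sect-normal} provides the normal base, and Section \ref{sect-undecidable} proves the main theorem. Section \ref{sect-valuation} treats valuation rings.
\end{void}

\section{A criterion for reconstruction}
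\label{sect-criterion}

Let $R_1$ be a $\Q$-algebra of finite type, $C$ a commutative $R_1$-algebra which is finite free as a module, and $\beta\in C$ a nilpotent element. We assume that we are in one of two cases:
\begin{enumerate}[(I)]
\item $C=R_1=\Q[b]/(b^2)$ and $\beta=b$;
\item there is a homomorphism $R_1\to R_0:=\Q[a,b]/(ab)$ under which $(C,\beta)$ becomes $(C_0,bu)$, where
\begin{equation}
\label{eq-C0}
C_0:=R_0[u,v]/(u^3-au,\ uv,\ v^3-bv).
\end{equation}
\end{enumerate}
The algebra $C_0$ is free over $R_0$ on $1,u,u^2,v,v^2$.

Let $B$ be a domain of finite type over $\Q$, let $x,y\in B$ be nonzero, and let $c\in B_{xy}$. Put $R:=B\otimes_\Q R_1$ and $S:=\Spec(R)$. In \S\ref{sect-construction} we define a smooth affine group scheme $G(c)\to S$, for which we then prove the following.

\begin{thm}
\label{thm-criterion}
For $G=G(c)$, each of the conditions \textup{(1)--(4)} is equivalent to:
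\begin{enumerate}
\item[\textup{(5)}] $c$ belongs to $B_x+B_y\subset B_{xy}$.
\end{enumerate}
\end{thm}

It suffices to prove (5) $\Rightarrow$ (1) and (4) $\Rightarrow$ (5). We do so in \S\ref{sect-yes} and \S\ref{sect-no}.

\subsection{Construction of $G(c)$}
\label{sect-construction}

\begin{void}
Let $A\to S$ be the group scheme of units of $C_R:=C\otimes_{R_1}R$. It is smooth, affine, and commutative, with connected fibers and Lie algebra $C_R$. Write $S_z:=\Spec(R_z)$ for $z\in B$, and put:
$$
g:=\exp(c\beta)\in A(S_{xy}).
$$
We adjoin to $A$ a section $\sigma$ over $S_x$ and a section $\tau$ over $S_y$, subject to the relations:
\begin{equation}
\label{eq-relations}
\sigma^2=\tau^2=1,\qquad \sigma h\sigma=\tau h\tau=h^{-1}\quad(h\in A),\qquad (\sigma\tau)^2=g.
\end{equation}
\end{void}

\begin{void}
Explicitly, $G(c)$ is the smooth affine $S$-scheme
$$
A\ \sqcup\ A_{S_x}\sigma\ \sqcup\ A_{S_y}\tau\ \sqcup\ A_{S_{xy}}\sigma\tau
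$$
with the following multiplication. Here $i,j,i',j'\in\{0,1\}$, and exponents of $\sigma,\tau$ are read modulo $2$:
\begin{equation}
\label{eq-law}
(h\sigma^i\tau^j)(h'\sigma^{i'}\tau^{j'})
:=h\,(h')^{(-1)^{i+j}}\,g^{-(-1)^i ji'}\,\sigma^{i+i'}\tau^{j+j'}.
\end{equation}
The element $g$ occurs only when $j=i'=1$, in which case the product is taken over $S_{xy}$. Hence \eqref{eq-law} is defined over all of $S$. So is the inversion map, which inverts $A$, fixes $h\sigma$ and $h\tau$, and sends $h\sigma\tau$ to $h^{-1}g^{-1}\sigma\tau$.

Since $xy$ is a nonzerodivisor in $R$, the group axioms may be checked over $S_{xy}$. There, \eqref{eq-law} is the law of the quotient of $A\rtimes\langle\sigma,\tau\mid\sigma^2,\tau^2\rangle$ by the infinite cyclic subgroup generated by $g^{-1}(\sigma\tau)^2$. This subgroup is normal, as its generator commutes with $A$ and is inverted by $\sigma$ and $\tau$.
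\end{void}

\begin{void}
For $z\in B$, let $E_z:=S\sqcup S_z$, an open subgroup scheme of $(\mathbb Z/2)_S$. With $E:=E_x\times_S E_y$, we have an exact sequence:
\begin{equation}
\label{eq-extension}
1\to A\to G(c)\to E\to 1.
\end{equation}
The group $E$ acts on $A$ through the character $E\to\{\pm1\}$ sending both $\sigma$ and $\tau$ to $-1$.
\end{void}

\subsection{(5) $\Rightarrow$ (1)}
\label{sect-yes}

\begin{void}
\label{void-facts}
We use three known facts about a flat affine group scheme $G$ over an affine base.
\begin{enumerate}[(a)]
\item Over a field or a Dedekind domain, $G$ has the strong resolution property \cite[Propositions 2 and 3]{Se}.
\item Suppose that $G$ is of finite presentation and has this property. Then so does any flat closed subgroup scheme $H$ for which $G/H$ is a quasi-affine scheme \cite[Lemma 2.2.4]{Zh}.
\item $G$ has this property if and only if $\cO_G$ is a filtered colimit of objects of $\Vect(S)^G$ \cite[Theorem 1.3.1]{Sc}.
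\end{enumerate}
By (c), the property is stable under base change and finite products. It also passes from $A$ to $A\rtimes\{\pm1\}$. Indeed, induction between these two groups sends a module $M$ to $M\oplus M$, so it preserves vector bundles and filtered colimits, and it takes the regular representation to the regular representation.
\end{void}

\begin{lem}
\label{lem-split}
The group schemes $E$, $A$, and $A\rtimes E$ have the strong resolution property.
\end{lem}
\begin{proof}
Each $E_z$ is obtained by base change from $\Q[t]$ along $t\mapsto z$. This treats $E$.

The group $A$ is the stabilizer in $\GL(C_R)$ of the regular $C_R$-module structure on the vector bundle $C_R$. All $C_R$-module structures on this bundle are parametrized by an affine $S$-scheme of finite type. By Nakayama's lemma, those which are cyclic on fibers form an open subscheme. They are precisely the structures isomorphic to the regular one locally on the base, because a surjection of vector bundles of equal rank is bijective. Thus $\GL(C_R)/A$ is quasi-affine, and (b) applies.

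It follows that $(A\rtimes\{\pm1\})\times_S E$ has the strong resolution property. The product of the two sign characters maps this group onto $\{\pm1\}_S$ with kernel $A\rtimes E$. We conclude by (b).
\end{proof}

\begin{proof}[Proof of \textup{(5) $\Rightarrow$ (1)}]
Write $c=c_x+c_y$ with $c_x\in B_x$ and $c_y\in B_y$. The sections
$$
\sigma':=\exp(-c_x\beta/2)\,\sigma,\qquad \tau':=\exp(c_y\beta/2)\,\tau
$$
are involutions defined over $S_x$ and $S_y$ respectively. Their product $\exp(-c\beta/2)\,\sigma\tau$ has square $1$. They therefore split \eqref{eq-extension}, and Lemma \ref{lem-split} applies.
\end{proof}

\subsection{(4) $\Rightarrow$ (5)}
\label{sect-no}

\begin{void}
To treat the two cases together, we set $R_0:=R_1$ and $a=u=1$ in case (I). In both cases, $\beta$ then becomes $bu$ over $R':=B\otimes_\Q R_0$.

Let $\rho:G(c)_{R'}\to\GL_{r,R'}$ be any homomorphism. Viewing $u$ as an element of the Lie algebra of $A_{R'}$, we obtain a matrix:
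$$
N:=\mathrm{Lie}(\rho)(u)\in\mathrm M_r(R').
$$
Recall that every representation of $\mathbb G_a$ over a $\Q$-algebra has the form $t\mapsto\exp(tZ)$ with $Z$ nilpotent. Applying this to $t\mapsto\rho(\exp(tbu))$, we find that $bN$ is nilpotent and:
\begin{equation}
\label{eq-rho-g}
\rho(g)=\exp(cbN).
\end{equation}
\end{void}

\begin{lem}
\label{lem-trace}
We have $\tr(N^2)=ma$ for an integer $m\ge0$. If $\rho$ is a monomorphism, then $m>0$. In case \textup{(I)}, $m=0$ only if $\rho$ is trivial on $A$.
\end{lem}
\begin{proof}
In case (I), $A=\mathbb G_m$ and the base is connected. We take $m$ to be the sum of the squares of the weights of $\rho$.

In case (II), $R'$ embeds in $B[a]\times B[b]$. Over $B[b]$, we have $u^3=0$. Hence $t\mapsto\exp(tu)$ is a homomorphism $\mathbb G_a\to A$, so $N$ is nilpotent. As $B[b]$ is a domain, $\tr(N^2)=0$ there.

Let $K$ be an algebraic closure of the fraction field of $B[a]$. Then:
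$$
C_0\otimes_{R_0} K\cong K\times K\times K[v]/(v^3),\qquad u\mapsto(\sqrt a,-\sqrt a,0).
$$
So $u$ is $\sqrt a$ times the derivative of the cocharacter $t\mapsto(t,t^{-1},1)$. Thus $\tr(N^2)=ma$ over $B[a]$, where $m$ is the sum of the squares of the weights of this cocharacter on $K^r$. These weights are not all zero if $\rho$ is a monomorphism.
\end{proof}

\begin{prop}
\label{prop-obstruction}
The element $mc$ belongs to $B_x+B_y$.
\end{prop}
\begin{proof}
Put $\Omega:=\Omega^1_{R_0/\Q}$. For nonzero $z\in B$, let $d:R'_z\to B_z\otimes_\Q\Omega$ be the universal $B_z$-linear derivation. Given $h\in\GL_r(R'_z)$ with $hNh^{-1}=\pm N$, we define:
$$
\theta(h):=\tr(Nh^{-1}dh)\in B_z\otimes_\Q\Omega.
$$
The Leibniz rule gives $\theta(hh')=\pm\theta(h)+\theta(h')$, where the sign is the one in $h'Nh'^{-1}=\pm N$. By \eqref{eq-relations}, both $\rho(\sigma)$ and $\rho(\tau)$ conjugate $N$ to $-N$. Therefore:
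\begin{equation}
\label{eq-theta-one}
\theta(\rho(g))=2\,\theta(\rho(\sigma\tau))=2\,\theta(\rho(\tau))-2\,\theta(\rho(\sigma))\ \in\ (B_x+B_y)\otimes_\Q\Omega.
\end{equation}

We now compute the same element from \eqref{eq-rho-g}. If a matrix $L$ commutes with $Z$, then $\tr(L\,d(Z^k))=k\tr(LZ^{k-1}dZ)$. Taking $Z=cbN$ and $L=N\exp(-Z)$ gives $\theta(\exp Z)=\tr(N\,dZ)$. We also have $dc=0$ and $2\tr(N\,dN)=d\tr(N^2)$. So Lemma \ref{lem-trace} yields:
\begin{equation}
\label{eq-theta-two}
\theta(\rho(g))=c\bigl(\tr(N^2)\,db+b\tr(N\,dN)\bigr)=mc\otimes\eta,\qquad \eta:=a\,db+\tfrac12\,b\,da.
\end{equation}

The element $\eta\in\Omega$ is nonzero. In case (I), it equals $db$. In case (II), $\Omega$ is graded with $a,b,da,db$ in degree one, and its relations in degree two are the scalar multiples of $a\,db+b\,da$. Choose a $\Q$-linear map $\Omega\to\Q$ sending $\eta$ to $1$. Applying it to \eqref{eq-theta-one} and \eqref{eq-theta-two} proves the proposition.
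\end{proof}

\begin{proof}[Proof of \textup{(4) $\Rightarrow$ (5)}]
A monomorphism $G(c)\to\GL_{r,S}$ remains one over $R'$. Combine Lemma \ref{lem-trace} with Proposition \ref{prop-obstruction}.
\end{proof}

\begin{cor}
\label{cor-tannaka}
In case \textup{(I)}, the Tannaka group scheme $\Tann$ of $G(c)$ is $G(c)$ if $c\in B_x+B_y$, and is its \'etale quotient $E$ otherwise.
\end{cor}
\begin{proof}
The first assertion is part of Theorem \ref{thm-criterion}. Suppose that $c\notin B_x+B_y$. Any object of $\Vect(S)^{G(c)}$ becomes free after adding a vector bundle with trivial action. Proposition \ref{prop-obstruction} then forces $m=0$, so $A$ acts trivially. Hence $\Vect(S)^{G(c)}=\Vect(S)^E$, and $E$ satisfies Tannakian reconstruction by Lemma \ref{lem-split}.
\end{proof}

\section{A normal base}
\label{sect-normal}

In this section and the next, a \emph{variety} is an integral separated $\Q$-scheme of finite type. Our aim is to realize case (II) over a normal variety.

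\begin{prop}
\label{prop-normal}
There is a triple $(R_1,C,\beta)$ as in case \textup{(II)} with $R_1$ normal and geometrically integral over $\Q$.
\end{prop}

Over either branch of the node $\Spec(R_0)$, the general fiber of \eqref{eq-C0} consists of a triple point at the origin and two reduced points. We shall show that the two branches still meet in a normal parameter space for such schemes.

\subsection{Adding a point to a plane subscheme}

\begin{void}
Let $T$ be a variety, and let $Z\subset\mathbb A^2_T$ be a closed subscheme, finite flat over $T$, with ideal $I$. Put $T':=\operatorname{Proj}\Sym(I)$. It is projective over $\mathbb A^2_T$.

A geometric point of $T'$ consists of a point $t$ of $T$, a point $p$ of $\mathbb A^2$, and a quotient of $I_t$ of length one supported at $p$. Equivalently, it is a point $t$ together with a subscheme $Z'\supset Z_t$ whose length is larger by one. These subschemes form a finite flat family $Z'\subset\mathbb A^2_{T'}$. Its ideal is the kernel of the tautological map from $I_{T'}$ to the line bundle $\cO(1)$ on the graph of $p$. This is the usual construction of nested Hilbert schemes, and the dimension count below follows \cite{ES}.
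\end{void}

\begin{lem}
\label{lem-add}
Suppose that:
\begin{enumerate}[(a)]
\item $T$ is normal and Cohen--Macaulay;
\item the geometric generic fiber of $Z$ is curvilinear;
\item the ideal of every geometric fiber of $Z$ is locally generated by three elements, and by two elements outside a closed subset of $T$ of codimension $\ge2$.
\end{enumerate}
Then $T'$ is a normal Cohen--Macaulay variety of dimension $\dim T+2$.
\end{lem}
\begin{proof}
Put $e:=\dim T$. The ideal $I$ is $T$-flat and its fibers have projective dimension $\le1$. So locally on $\mathbb A^2_T$ there is an exact sequence $0\to\cO^r\to\cO^{r+1}\to I\to0$, and $T'$ is cut out by $r$ equations in a $\mathbb P^r$-bundle. Every component of $T'$ thus has dimension $\ge e+2$.

Let $D\subset T'$ be the preimage of $Z$. Its complement is $\mathbb A^2_T\setminus Z$. The fiber of $D\to Z$ at a point where $I$ needs $\mu$ generators is $\mathbb P^{\mu-1}$. By (c), we have $\dim D\le e+1$, and the part of $D$ over any proper closed subset of $T$ has dimension $\le e$. Hence $T'$ is irreducible of dimension $e+2$. It is locally a complete intersection in a Cohen--Macaulay scheme, so it is Cohen--Macaulay.

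By Serre's criterion, it remains to check regularity at the points of codimension one lying in $D$. They lie over the generic point of $T$. By (b), the geometric generic fiber of $T'\to T$ is the blow-up of the plane along an ideal of the form $(z,w^k)$ in local parameters. This blow-up is normal, as it is locally a hypersurface with isolated singularities.
\end{proof}

\begin{void}
Write $\mathfrak m:=(u,v)$ for the ideal of the origin in $\mathbb A^2$. From now on, $Z_k$ denotes a subscheme of $\mathbb A^2$ of length $k$. For a subscheme supported at the origin, its subschemes of colength one are parametrized by the projective space of lines in its socle.

The chains $Z_2\subset Z_3$ supported at the origin form a $\mathbb P^1$-bundle over $\mathbb P^1$. This surface maps to the Hilbert scheme of three points with connected fibers. Let $T_3$ be the Stein factorization of this map. It is normal and projective, and its geometric points correspond bijectively to the subschemes $Z_3$ supported at the origin. All of these are curvilinear except $V(\mathfrak m^2)$, whose ideal has three generators. A curvilinear $Z_3$ contains a unique $Z_2$, so $T_3$ is a surface, and in particular is Cohen--Macaulay.

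Lemma \ref{lem-add} gives a normal Cohen--Macaulay fourfold $T_4$ of chains $Z_3\subset Z_4$. The scheme $Z_4$ fails to be a local complete intersection in only two situations:
\begin{itemize}
\item it is the disjoint union of $V(\mathfrak m^2)$ and a point;
\item its ideal is $\ell\mathfrak m+\mathfrak m^3$ for a nonzero linear form $\ell$.
\end{itemize}
In both, the ideal is locally generated by three elements. Both loci in $T_4$ have dimension two: in the second, $\ell$ and $Z_3\subset Z_4$ each vary in a projective line.

A second application of Lemma \ref{lem-add} gives a normal variety $T_5$ of chains $Z_3\subset Z_4\subset Z_5$. Recording $Z_3$ and the two added points $p_1,p_2$ defines a projective morphism:
$$
T_5\to T_3\times\mathbb A^2\times\mathbb A^2.
$$
It is an isomorphism over the open subset $T^\circ$ where $0,p_1,p_2$ are distinct.
\end{void}

\begin{void}
\label{void-connected}
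Let $\Phi\subset T_5$ be the closed subset where $Z_5=V(u^3,uv,v^3)$. It lies over $p_1=p_2=0$, so it is proper. It is also connected. Indeed, it maps onto the projective space of subschemes $Z_4\subset Z_5$, and each geometric fiber is homeomorphic to the projective space of subschemes $Z_3\subset Z_4$.
\end{void}

\subsection{Proof of Proposition \ref{prop-normal}}

\begin{void}
Let $\mathcal C$ be the coordinate algebra of $Z_5$, a vector bundle of rank five on $T_5$. Over $T^\circ$, the functions vanishing at $0,p_1,p_2$ form a subbundle $\mathcal N\subset\mathcal C$ of rank two, whose elements have cube zero.

Let $\widetilde T$ be the normalization of the closure of $T^\circ$ in the Grassmann bundle of $\mathcal C$. Then $\mathcal N$ extends to a subbundle over $\widetilde T$. Its total space $W$ is a normal variety. Over $W$, the algebra $\mathcal C$ has a tautological section $\beta$, and $\beta^3=0$.

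Let $\widetilde\Phi$ be the preimage of $\Phi$ in the zero section $\widetilde T\subset W$. Since $T_5$ is normal, the proper birational map $\widetilde T\to T_5$ has connected fibers. By \S\ref{void-connected}, $\widetilde\Phi$ is proper and connected.
\end{void}

\begin{void}
Let $W'\subset W$ be the open subset over which $1,u,u^2,v,v^2$ is a basis of $\mathcal C$. It contains $\widetilde\Phi$. The structure constants of $\mathcal C$ and the coordinates of $\beta$ in this basis generate a $\Q$-subalgebra of $\cO(W')$. We define $R_1$ to be the normalization of this subalgebra in its own fraction field.

Then $R_1$ is a normal domain of finite type, and $(\mathcal C,\beta)$ descends to a pair $(C,\beta)$ over it. As $W'$ is normal, we have $R_1\subset\cO(W')$. Every $f\in R_1$ has the following properties:
\begin{enumerate}[(i)]
\item $f$ takes the same value at all rational points of $\widetilde\Phi$;
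\item over $T^\circ$, $f$ is invariant under exchanging $p_1$ and $p_2$.
\end{enumerate}
Property (i) holds because $\widetilde\Phi$ is proper and connected. Property (ii) holds for the generators above, and hence for their fraction field.
\end{void}

\begin{void}
Consider the two maps $\mathbb A^1\setminus\{0\}\to W'$ given in terms of $(Z_3,p_1,p_2,\beta)$ by:
\begin{align*}
\gamma_1(s)&:=\bigl(V(u,v^3),\ (s,0),\ (-s,0),\ 0\bigr),\\
\gamma_2(s)&:=\bigl(V(u^3,v),\ (0,s),\ (0,-s),\ s^2u\bigr).
\end{align*}
Along them, $(\mathcal C,\beta)$ is the specialization of $(C_0,bu)$ at $(a,b)=(s^2,0)$ and at $(a,b)=(0,s^2)$ respectively.

By properness, the underlying maps to $\widetilde T$ extend across $s=0$. The description of $\mathcal C$ remains valid there, since the Hilbert scheme is separated. The sections $0$ and $s^2u$ remain in the subbundle $\mathcal N$, and they vanish at $s=0$. We thus obtain maps $\gamma_i:\mathbb A^1\to W'$ with $\gamma_i(0)\in\widetilde\Phi$.

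For $f\in R_1$, property (ii) shows that $\gamma_i^*f=f_i(s^2)$ for polynomials $f_1,f_2$. Property (i) shows that $f_1(0)=f_2(0)$. This defines a homomorphism:
$$
R_1\to\Q[a]\times_\Q\Q[b]=R_0,\qquad f\mapsto(f_1(a),f_2(b)),
$$
which carries $(C,\beta)$ to $(C_0,bu)$. Finally, $\Spec(R_1)$ is a normal $\Q$-variety with a rational point, so it is geometrically integral. This proves Proposition \ref{prop-normal}. \qed
\end{void}

\section{Undecidability}
\label{sect-undecidable}

Let $R$ be a finitely presented $\Q$-algebra. A sequence of affine $R$-group schemes is \emph{computable} if some algorithm, on input $n$, returns a finite presentation of the $n$th Hopf algebra together with its structure maps. We can now state the main result.

\begin{thm}
\label{thm-main}
Let $\Sigma\subset\mathbb N$ be recursively enumerable. There exist a $\Q$-algebra $R$ of finite type and a computable sequence of smooth affine $R$-group schemes $G_n$, such that $G_n$ satisfies all of \textup{(1)--(4)} if $n\in\Sigma$, and none of them if $n\notin\Sigma$. One can moreover arrange either of the following:
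\begin{enumerate}[(a)]
\item $R$ is a normal domain;
\item $R$ is the ring of dual numbers over a normal domain, and each $G_n$ has identity component $\mathbb G_m$.
\end{enumerate}
\end{thm}

The remaining ingredient is an encoding of $\Sigma$ in condition (5).

\begin{lem}
\label{lem-encoding}
There exist a normal domain $B$ of finite type over $\Q$, nonzero elements $x,y\in B$, and a computable sequence $c_n\in B_{xy}$, such that $c_n\in B_x+B_y$ if and only if $n\in\Sigma$.
\end{lem}

\subsection{Counter machines}

\begin{void}
A \emph{two-counter machine} has a finite set $Q$ of states. Each state $q$ is either halting or carries exactly one instruction of the following kinds, with $i\in\{1,2\}$:
\begin{itemize}
\item increase counter $i$ by one and go to $q'$;
\item if counter $i$ is nonzero, decrease it by one and go to $q'$; otherwise go to $q''$.
\end{itemize}
A \emph{configuration} is an element of $Q\times\mathbb N^2$. By Minsky's theorem \cite[Chapter 14]{Mi}, there is such a machine, with a state $q_0$, which halts from the configuration $(q_0,2^n,0)$ if and only if $n\in\Sigma$. We fix one.
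\end{void}

\begin{void}
Put $P:=\Q[t_1,t_2]$, and $P_J:=\Q[t_i: i\in J]$ for $J\subset\{1,2\}$. Let $M$ be the free $P$-module with basis $(e_q)_{q\in Q}$. We identify a configuration $(q,n_1,n_2)$ with $t_1^{n_1}t_2^{n_2}e_q$, so that configurations form a $\Q$-basis of $M$.

Let $M'\subset M$ be the $\Q$-span of the halting configurations and of the differences $\xi-\xi'$, where $\xi\to\xi'$ is a step of the machine. A halting, increasing, or decreasing state $q$ contributes to $M'$ the respective subspace:
$$
Pe_q,\qquad P(e_q-t_ie_{q'}),\qquad P(t_ie_q-e_{q'})+P_{\{3-i\}}(e_q-e_{q''}).
$$
We may therefore write $M'$ as a finite sum $\sum_k P_{J_k}w_k$ with $w_k\in M$. For $\xi_n:=t_1^{2^n}e_{q_0}$, we claim:
\begin{equation}
\label{eq-membership}
\xi_n\in M'\iff n\in\Sigma.
\end{equation}
A halting run expresses $\xi_n$ as a telescoping sum in $M'$. For the converse, consider the linear form on $M$ with value $1$ on the configurations from which the machine runs forever, and $0$ on the others. It vanishes on $M'$, because the machine is deterministic.
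\end{void}

\subsection{Proof of Lemma \ref{lem-encoding}}

\begin{void}
We first realize each $P_J$ by sections of a line bundle. Take an elliptic curve over $\Q$ of positive rank, with origin $o$, and a non-torsion line bundle $\mathcal P$ of degree zero on it. Let $Y$ be the relative spectrum of $\bigoplus_{j\ge0}\mathcal P^{\otimes j}$. A trivialization of $\mathcal P|_o$ identifies the fiber of $Y$ over $o$ with $\Spec\Q[t]$.

Let $\mathcal L_d$ be the pullback of $\cO(d\cdot o)$ to $Y$, trivialized along this fiber by a basis of $\cO(d\cdot o)|_o$. The restriction map
$$
H^0(Y,\mathcal L_d)=\bigoplus_{j\ge0}H^0(\mathcal P^{\otimes j}(d\cdot o))\to\Q[t]
$$
has image $0$ for $d=-1$. It has image $\Q$ for $d=0$, since $\mathcal P$ is not torsion. It is surjective for $d=2$, since line bundles of degree two are globally generated.

Let $X$ be the blow-up of $Y\times Y$ along the fiber $\Spec(P)$ over $(o,o)$. It is a smooth quasi-projective variety, with exceptional divisor $D\cong\mathbb P^1_P$. For $J\subset\{1,2\}$, let $\mathcal L_J$ be the pullback to $X$ of $\mathcal L_{d_1}\boxtimes\mathcal L_{d_2}$, where $d_i=2$ for $i\in J$ and $d_i=0$ otherwise. Let $\mathcal L_-$ be the pullback of $\mathcal L_{-1}\boxtimes\mathcal L_{-1}$.

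These line bundles are trivialized along $D$. By the K\"unneth formula, the image of $H^0(X,\mathcal L_J)$ in $H^0(D,\cO_D)=P$ is $P_J$, and $H^0(X,\mathcal L_-)=0$.
\end{void}

\begin{void}
The elements $w_k$ and $e_q$ of $M=H^0(D,\cO_D^{\oplus Q})$ define a map:
$$
\mathcal V:=\Bigl(\bigoplus_k\mathcal L_{J_k}\Bigr)\oplus\mathcal L_-^{\oplus Q}\to\cO_D^{\oplus Q}.
$$
It is surjective as a map of sheaves, and its image on global sections is $M'$. Its kernel $\mathcal K$ is a vector bundle, since $D$ is a Cartier divisor. By \eqref{eq-membership}, the connecting map $\delta:M\to H^1(X,\mathcal K)$ annihilates $\xi_n$ if and only if $n\in\Sigma$.

Choose an ample line bundle $\mathcal A$ on $X$. Let $\pi:X'\to X$ be the relative spectrum of:
$$
\Sym(\mathcal K)\otimes\bigoplus_{j\in\mathbb Z}\mathcal A^{\otimes j}.
$$
Then $X'$ is a vector bundle over the $\mathbb G_m$-torsor of an ample line bundle, so it is a smooth quasi-affine variety. As $\mathcal K$ is a direct summand of $\pi_*\cO_{X'}$, the group $H^1(X,\mathcal K)$ injects into $H^1(X',\cO)$.

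Embed $X'$ as an open subset of a normal affine variety $\Spec(B)$, and let $\mathfrak a$ be the ideal of the complement. Choose a nonzero $x\in\mathfrak a$. By prime avoidance, there is a nonzero $y\in\mathfrak a$ which vanishes identically on no component of $V(x)\cap X'$. Then $U:=\Spec(B_x)\cup\Spec(B_y)$ is an open subset of $X'$ whose complement has codimension $\ge2$. Since $X'$ is smooth, restriction to $U$ is injective on $H^1(-,\cO)$. Altogether, we obtain an injection:
\begin{equation}
\label{eq-injection}
H^1(X,\mathcal K)\hookrightarrow H^1(U,\cO)=B_{xy}/(B_x+B_y).
\end{equation}
\end{void}

\begin{void}
It remains to choose computable representatives of the images of the $\delta(\xi_n)$. The tautological map $\pi^*\mathcal K\to\cO_{X'}$ defines a linear form $\lambda$ on the generic fiber of $\pi^*\mathcal V$. For $z\in\{x,y\}$, we work over the affine open subset $\Spec(B_z)\subset X'$. Lift $e_{q_0}$ to a section $v_z$ of $\pi^*\mathcal V$, and lift the function $t_1$ on $\pi^{-1}(D)$ to an element $s_z\in B_z$. Then $s_z^{2^n}v_z$ lifts $\xi_n$, so
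$$
c_n:=s_y^{2^n}\lambda(v_y)-s_x^{2^n}\lambda(v_x)
$$
lies in $B_{xy}$ and represents the image of $\delta(\xi_n)$ under \eqref{eq-injection}.

The four rational functions in this formula do not depend on $n$. Equality in the fraction field of $B$ is decidable, so an expression for $c_n$ in the generators of $B_{xy}$ can be found by enumeration. This proves Lemma \ref{lem-encoding}. \qed
\end{void}

\subsection{Conclusion}

\begin{proof}[Proof of Theorem \ref{thm-main}]
Take $B,x,y,c_n$ from Lemma \ref{lem-encoding}. For (a), take $(R_1,C,\beta)$ from Proposition \ref{prop-normal}. Then $R=B\otimes_\Q R_1$ is normal because $B$ and $R_1$ are normal in characteristic zero, and it is a domain because $R_1$ is geometrically integral. For (b), take the triple of case (I).

Put $G_n:=G(c_n)$. Its underlying scheme does not depend on $n$, and its group law is given in terms of $c_n$ by \eqref{eq-law}. Hence the sequence is computable. The assertion now follows from Theorem \ref{thm-criterion}.
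\end{proof}

\begin{rem}
By \S\ref{sect-yes}, $G_n$ is isomorphic to the fixed group scheme $A\rtimes E$ exactly when $n\in\Sigma$. So for $\Sigma$ the halting set, isomorphism of smooth affine group schemes over $R$ is undecidable as well. In case (b), Corollary \ref{cor-tannaka} shows that even the relative dimension of $\Tann$ cannot be computed.
\end{rem}

\section{Valuation rings}
\label{sect-valuation}

In this section, group schemes need not be of finite type and the characteristic is arbitrary.

\begin{thm}
\label{thm-valuation}
For a valuation ring $V$, the following are equivalent:
\begin{enumerate}[(a)]
\item every flat affine $V$-group scheme has the strong resolution property;
\item every flat affine $V$-group scheme satisfies Tannakian reconstruction;
\item the only ideals $\mathfrak p\subset V$ with $\mathfrak p^2=\mathfrak p$ are $0$ and $V$.
\end{enumerate}
\end{thm}

Thus the conditions hold when the value group is $\mathbb Z^r$ with the lexicographic order, and fail for every non-discrete valuation ring of rank one. We already know that (a) $\Rightarrow$ (b). The example for (b) $\Rightarrow$ (c) is modeled on the functor $(-)_{!!}$ of almost ring theory \cite{GR}. The proof of (c) $\Rightarrow$ (a) iterates an argument of Serre \cite[Proposition 2]{Se}.

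\begin{proof}[Proof of \textup{(b) $\Rightarrow$ (c)}]
Let $\mathfrak p=\mathfrak p^2$ be a nonzero proper ideal, and put:
$$
\cO_G:=V+\mathfrak p\,V[t,t^{-1}]\ \subset\ V[t,t^{-1}].
$$
This subalgebra is torsion-free, hence flat. It is a Hopf subalgebra of $\cO_{\mathbb G_m}$. Indeed, it is stable under the antipode, and it is spanned by $1$ and the elements $pp't^j$ with $p,p'\in\mathfrak p$, whose coproducts are $pt^j\otimes p't^j$. We obtain a homomorphism $\mathbb G_m\to G$ which is an isomorphism on generic fibers and is trivial modulo $\mathfrak p$.

Restrict a finite free representation of $G$ to $\mathbb G_m$. Its summands of nonzero weight vanish modulo $\mathfrak p$, so they vanish by Nakayama's lemma. As $\cO_G\to\cO_{\mathbb G_m}$ is injective, the representation of $G$ is trivial. Hence $\Tann$ is the trivial group scheme, whereas $G$ has generic fiber $\mathbb G_m$.
\end{proof}

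\begin{proof}[Proof of \textup{(c) $\Rightarrow$ (a)}]
Finitely generated torsion-free $V$-modules are free. By \S\ref{void-facts}(c), it is thus enough to show that each finite subset $\Xi\subset\cO_G$ lies in a finitely generated subcomodule.

Let $K$ be the fraction field of $V$. Choose a finite-dimensional subcomodule $L\subset\cO_G\otimes K$ containing $\Xi$. The intersection $M:=L\cap\cO_G$ is a subcomodule of $\cO_G$, since it is the kernel of a map of comodules. By a \emph{lattice} we mean a finitely generated submodule of $M$ which contains $\Xi$ and spans $L$.

For lattices $F,F'$, write $F\prec F'$ if the coaction $\Delta$ maps $F$ into $F'\otimes\cO_G$. Applying the counit shows that $F\subset F'$ in this case. Every lattice $F$ admits some $F'$ with $F\prec F'$.

We claim that whenever $F\prec F'$, there is a lattice $F''$ with $F\prec F''\prec F'$. Indeed, $\Delta:M\to M\otimes\cO_G$ is a map of comodules when $G$ acts on the target through its second factor. By flatness, $\Delta^{-1}(F'\otimes\cO_G)$ is a subcomodule of $M$, and it contains $F$. It therefore has a finitely generated submodule $F''$ with $\Delta(F)\subset F''\otimes\cO_G$, as required.

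Suppose that no lattice is a subcomodule. Then $F\prec F'$ implies $F\ne F'$. So the determinant $d(F,F')\in V$ of the inclusion, defined up to a unit, is a nonzero non-unit. With $F''$ as above, we have:
$$
d(F,F')=d(F,F'')\,d(F'',F').
$$
As $V$ is a valuation ring, the square of one of the two factors divides $d(F,F')$. Repeating the construction with the corresponding pair, we obtain nonzero non-units $d_0,d_1,\dots$ with $d_{j+1}^2\mid d_j$. They generate a nonzero proper idempotent ideal, contrary to (c).
\end{proof}

\end{document}
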